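\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Nonlinear stability in a regularized sine--Gordon equation]{Nonlinear stability and uniform attraction of travelling kinks in a regularized sine--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the weakly damped and biased sine--Gordon equation with surface losses and with inertial and elliptic fourth--order terms. For all nonnegative values of these three coefficients we construct a travelling kink and compute its speed to first order. We show that the kink has no nonzero eigenvalue in the closed right half--plane and that it is nonlinearly asymptotically stable in the energy space. This includes kinks that emit Cherenkov radiation and kinks without a spectral gap. The convergence is exponential exactly when surface losses are present or the inertial term is absent. In that case we find the optimal rate to leading order, and we prove that the kink attracts a neighborhood of the boosted sine--Gordon kinks whose radius does not depend on the small parameter. The McLaughlin--Scott equation then describes the velocity for all times.
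\end{abstract}
\maketitle

\section{Introduction}

Kinks of the sine--Gordon equation describe magnetic flux quanta in long Josephson junctions. A bias current accelerates such a fluxon and losses slow it down. The perturbation theory of McLaughlin and Scott \cite{MS} predicts that it relaxes to the speed at which the two effects balance. We prove this prediction for
\begin{equation}\label{eq:pde}
u_{tt}-u_{xx}+\sin u=\eps\big(\gamma-\alpha u_t+\beta u_{xxt}+\delta u_{xxtt}-d\,u_{xxxx}\big),\qquad x\in\R,\quad 0<\eps\ll1,
\end{equation}
where $\alpha>0$, $\beta,\delta,d\ge0$ and $\gamma\in\R$ are fixed.

For $\delta=d=0$, Derks, Doelman, van Gils and Visser \cite{DDvGV} established linear stability of the travelling fluxon with the Evans function. The full model was studied by Rothos \cite{R}, whose stability results are spectral and local. Under nonresonance conditions, they concern eigenvalues near $\lambda=0$ and near the edges of the essential spectrum.

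Nonlinear results are known for related problems. Stuart \cite{St} and Mashkin \cite{Ma} justified modulation equations for perturbed sine--Gordon kinks on long finite time intervals. Gallay and Joly \cite{GJ} proved global convergence to fronts for second--order bistable damped wave equations, using an exponentially weighted energy that has no evident counterpart for \eqref{eq:pde}. Stefanov \cite{Ste} treated monotone kinks of a viscous Boussinesq equation. For the unperturbed sine--Gordon kink see \cite{HPW,CL}.

Three features of \eqref{eq:pde} make the nonlinear problem delicate. If the speed satisfies $\delta c^2>d$, the kink outruns short linear waves, so the energy--momentum functional is indefinite. We call this the Cherenkov regime; see \cite{BC} for the conservative case. If $\beta=0<\delta$, the essential spectrum accumulates at the imaginary axis. Finally, when a spectral gap exists it is only $O(\eps)$, so the usual semigroup argument gives a basin of attraction that shrinks with $\eps$.

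\subsection{Main results}
We label kinks by their momentum variable $s\in\R$ and put
\[
g=\sqrt{1+s^2},\qquad c=c(s)=\frac sg,\qquad \Theta(s)=\frac{\pi\gamma}4+\alpha s+\frac\beta3\,s(1+s^2).
\]
Since $\Theta'\ge\alpha$, the function $\Theta$ has exactly one zero $s_0$. For small $\eps$, with no nonresonance condition, we prove the following.
\begin{itemize}
\item A travelling kink exists with $s=s_0+O(\eps)$. The coefficients $\delta$ and $d$ first affect its speed at order $\eps$, through an explicit term (Theorem~\ref{thm:exist}). This corrects the selection law of \cite{R}.
\item The open right half--plane contains no spectrum. The only eigenvalue on the imaginary axis is the simple eigenvalue $0$ (Theorem~\ref{thm:spec}).
\item The kink is asymptotically stable in the energy space, with asymptotic phase (Theorem~\ref{thm:asy}).
\item If $\beta>0$ or $\delta=0$, it attracts all data within an $\eps$--independent distance of the boosted kinks with $s$ in a given bounded set. Any rate below $\eps\alpha/2$ is achieved for small $\eps$, and the equation $\dot s=-\eps\Theta(s)$ describes the motion for all $t\ge0$ (Theorem~\ref{thm:unif}).
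\item No rate above $\eps\alpha/2$ is possible, and exponential stability fails when $\beta=0<\delta$ (Proposition~\ref{prop:sharp}).
\end{itemize}
The reflection $x\mapsto-x$ gives the same statements for antikinks.

We use several established ideas: the energy--momentum method \cite{HPW,GSS}, modulation around a corrected family of kinks \cite{St,Ma}, and the RAGE theorem \cite{RS}. Two further ingredients deal with the singular terms. The first is a signature identity of Krein type, localized by a band of wave numbers in which the eigenvalue problem is elliptic. The second is a Lyapunov functional whose momentum part is cut off below the Cherenkov resonance.

\subsection{Organization of the paper}
Section~\ref{sec:tw} constructs the wave. Section~\ref{sec:lin} contains the far--field estimates, and Section~\ref{sec:spec} proves spectral stability. Section~\ref{sec:asy} proves asymptotic stability. Section~\ref{sec:unif} treats uniform attraction and the decay rate.

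\section{Travelling waves and speed selection}\label{sec:tw}

\subsection{The energy space and the unperturbed kinks}
Set $M=1-\eps\delta\partial^2$, $B=\alpha-\beta\partial^2$ and $K=-\partial^2+\eps d\partial^4$, and let $m(k),b(k),\kappa(k)$ be their symbols. Then \eqref{eq:pde} reads
\[
Mu_{tt}+\eps Bu_t+Ku+\sin u=\eps\gamma .
\]
Let $a=\arcsin(\eps\gamma)$, $q=\cos a$ and $\bu=(u,u_t)$. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the $L^2$ norm and inner product, and $\langle k\rangle=(1+k^2)^{1/2}$. Other Fourier multipliers are denoted by their symbols. The energy space $X$ has the norm
\[
\|(v,w)\|_X^2=\int(1+\kappa)|\hat v|^2+m|\hat w|^2\,dk .
\]
Except in Section~\ref{sec:asy} and Proposition~\ref{prop:sharp}, constants are independent of small $\eps$ and locally uniform in $s$.

The unperturbed kinks are $\varphi_s(\xi)=4\arctan e^{g\xi}$, and we set $\Phi^0_s=(\varphi_s,-c\varphi_s')$. They satisfy $\|\varphi_s'\|^2=8g$ and $\|\varphi_s''\|^2=8g^3/3$. The P\"oschl--Teller operator $L_s=-(1-c^2)\partial^2+\cos\varphi_s$ has spectrum $\{0\}\cup[1,\infty)$. Its only eigenvalue is $0$, with eigenfunction $\varphi_s'$. We denote by $L_s^{-1}$ its inverse on $\{\varphi_s'\}^\perp$, extended by zero. For $z=(v,w)$ define
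\begin{gather*}
\cA^0_sz=(cv'+w,\ cw'+v''-v\cos\varphi_s),\qquad \Omega(z,\tilde z)=\ip v{\tilde w}-\ip w{\tilde v},\\
H_s(z)=\tfrac12\|w+cv'\|^2+\tfrac12\ip{L_sv}v,\qquad \|v\|_{\rm loc}=\|v\sech\xi\| .
\end{gather*}
With $c_s=dc/ds$, direct computation gives
\begin{equation}\label{eq:alg}
\begin{gathered}
\cA^0_s(\Phi^0_s)'=0,\qquad \cA^0_s\partial_s\Phi^0_s=-c_s(\Phi_s^0)',\qquad \Omega(\partial_s\Phi^0_s,(\Phi^0_s)')=8,\\
dH_s(z)[\tilde z]=-\Omega(z,\cA_s^0\tilde z)=\Omega(\cA_s^0z,\tilde z).
\end{gathered}
\end{equation}
Hence the group $e^{t\cA^0_s}$ on $H^1\times L^2$ preserves $H_s$. It also preserves the $\Omega$--orthogonal complement $\mathcal Z_s$ of $(\Phi_s^0)'$ and $\partial_s\Phi_s^0$.

\begin{lemma}[The unperturbed linearization]\label{lem:zero}\leavevmode
\begin{enumerate}
\item $H_s(z)\ge C^{-1}\|z\|_{H^1\times L^2}^2-C\,\Omega(z,\partial_s\Phi^0_s)^2$.
\item If $0\ne v\in L^2$ solves $(\lambda-c\partial)^2v-v''+v\cos\varphi_s=0$, then $\lambda=0$ and $v\in\mathbb C\varphi_s'$.
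\item If $(v(t),w(t))=e^{t\cA_s^0}z$, then $T^{-1}\int_0^T\|v\|_{\rm loc}^2\,dt\to0$ as $T\to\infty$, uniformly for $z$ in bounded subsets of $\mathcal Z_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $H_s$ is nonnegative, and it is coercive modulo its kernel $\R(\Phi_s^0)'$. By \eqref{eq:alg}, $\Omega(\cdot,\partial_s\Phi_s^0)$ does not vanish on this kernel. This proves (1).

In (2), if $\Re\lambda\neq0$, conservation of $H_s$ puts the eigenvector in the kernel of $H_s$, which is impossible. If $\lambda=i\tau$, then $\tilde v=e^{i\tau cg^2\xi}v\in L^2$ solves $L_s\tilde v=g^2\tau^2\tilde v$, so $\tau=0$.

Part (3) is the uniform RAGE theorem. On the complexification of $\mathcal Z_s$, with the inner product $(\cdot,\cdot)$ defined by $H_s$, the group is unitary and has no eigenvectors. The map $z\mapsto v\sech\xi\in L^2$ is compact, so it suffices to treat one functional $(\cdot,h)$. The time average of the operators $(\cdot,e^{-t\cA_s^0}h)e^{-t\cA_s^0}h$ has squared Hilbert--Schmidt norm $T^{-2}\int_0^T\!\int_0^T|(e^{(t-t')\cA^0_s}h,h)|^2\,dt\,dt'$. This tends to zero by Wiener's theorem.
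\end{proof}

\subsection{Existence and the Melnikov condition}
Put $\Delta=\delta c^2-d$. A travelling wave $u=U(x-ct)$ solves
\begin{equation}\label{eq:tw}
\mathcal W_s(U):=-(1-c^2)U''-\eps\Delta U''''-\eps cBU'+\sin U-\eps\gamma=0 .
\end{equation}
If $U-a-\varphi_s\in H^4$, integration by parts gives
\begin{equation}\label{eq:balance}
\ip{\mathcal W_s(U)}{U'}=-\eps\big(2\pi\gamma+c\ip{BU'}{U'}\big).
\end{equation}
Moreover $\mathcal W_s(a+\varphi_s)=-\eps f_s+O(\eps^2)$ in the Schwartz space, where
\[
f_s=\Delta\varphi_s''''+cB\varphi_s'+\gamma(1-\cos\varphi_s),\qquad \ip{f_s}{\varphi_s'}=2\pi\gamma+c\ip{B\varphi_s'}{\varphi_s'}=8\Theta(s).
\]

\begin{theorem}[Existence and speed]\label{thm:exist}
For small $\eps$, equation \eqref{eq:tw} has a solution $U_\eps$ with $s=s_\eps$ such that
\begin{gather}
\|U_\eps-a-\varphi_{s_\eps}-\eps L_{s_\eps}^{-1}f_{s_\eps}\|_{H^{16}}\le C\eps^2,\label{eq:profile}\\
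s_\eps=s_0-\eps\,(\delta c_0^2-d)\,s_0g_0^4\,\frac{\frac12\alpha+\frac9{10}\beta g_0^2}{\Theta'(s_0)}+O(\eps^2).\label{eq:speed}
\end{gather}
Here $c_0$ and $g_0$ are the values of $c$ and $g$ at $s_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the far--field symbol.} Let $\ell_\eps(k)=q+(1-c^2)k^2-\eps\Delta k^4-i\eps ck\,b(k)$ and $\ell_0(k)=1+(1-c^2)k^2$. We claim that
\begin{equation}\label{eq:ell}
|\ell_\eps|^{-1}\le C\min(\langle k\rangle,\eps^{-1/2}),\qquad \|\ell_\eps^{-1}-\ell_0^{-1}\|_{L^1(dk)}\to0\quad(\eps\to0).
\end{equation}
If $\Delta\le0$, then $\Re\ell_\eps\ge q+(1-c^2)k^2$ and the claim follows by dominated convergence. If $\Delta>0$, write
\[
\Re\ell_\eps=(k_*^2-k^2)(\eps\Delta k^2+qk_*^{-2}),\qquad \eps\delta c^2k_*^2\ge\eps\Delta k_*^2\ge1-c^2 .
\]
For $|k|\le k_*/2$ we have $\Re\ell_\eps\ge\frac34(q+(1-c^2)k^2)$. For $|k|\ge k_*/2$ we have
\[
|\Re\ell_\eps|\ge C^{-1}|k^2-k_*^2|,\qquad |\Im\ell_\eps|\ge\eps\alpha|c|k_*/2\ge C^{-1}\max(\eps^{1/2},k_*^{-1}).
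\]
The integral of $|\ell_\eps|^{-1}$ over this second region is therefore $O(k_*^{-1}\log k_*)$. Since $k_*\ge C^{-1}\eps^{-1/2}$, \eqref{eq:ell} follows.

\emph{Step 2: Lyapunov--Schmidt reduction.} For $|s-s_0|\le1$ we solve
\begin{equation}\label{eq:LS}
\mathcal W_s(a+\varphi_s+\phi)=\varrho\varphi_s',\qquad\ip\phi{\varphi_s'}=0
\end{equation}
for $\phi$ and $\varrho\in\R$. Use the norms $\|\phi\|_Y=\|\langle k\rangle^{20}\hat\phi\|_{L^\infty}$ and $\|\phi\|_{Y_1}=\|\langle k\rangle^{20}\hat\phi\|_{L^1}$. The space $Y_1$ is an algebra, and $\|\phi_1\phi_2\|_Y\le C\|\phi_1\|_{Y_1}\|\phi_2\|_Y$. Take $\zeta=\ell_\eps\phi\in Y$ as the unknown. By \eqref{eq:ell},
\[
\|\phi\|_{Y_1}+\|\phi\|_{H^{18}}+\eps^{1/2}\|\phi\|_Y\le C\|\zeta\|_Y .
\]
The linear part of \eqref{eq:LS} is the map
\[
(\zeta,\varrho)\mapsto\big(\zeta+(\cos(a+\varphi_s)-q)\ell_\eps^{-1}\zeta-\varrho\varphi_s',\ \ip{\ell_\eps^{-1}\zeta}{\varphi_s'}\big)
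\]
on $Y\times\R$. By \eqref{eq:ell} it converges in norm as $\eps\to0$. The limit is invertible. Indeed, for $f\in Y\subset H^{19}$ the equation $L_s\phi-\varrho\varphi_s'=f$, with $\ip\phi{\varphi_s'}$ prescribed, has a unique solution $(\phi,\varrho)\in H^{21}\times\R$, and $\zeta=f+\varrho\varphi_s'+(1-\cos\varphi_s)\phi$ lies in $Y$.

The nonlinear part is a power series in $\phi$ that starts at $\phi^2$. On a ball $\|\zeta\|_Y\le C_0\eps$ its Lipschitz constant is $O(\eps^{1/2})$. For suitable $C_0$, the contraction principle gives a unique solution with $\|\zeta\|_Y+|\varrho|\le C_0\eps$. For fixed $\eps$, the number $\varrho$ is continuous in $s$: weak $H^{18}$ limits of solutions are again solutions in this ball, and uniqueness applies.

\emph{Step 3: the speed.} By \eqref{eq:balance}, $(8g+O(\eps))\varrho=-\eps(8\Theta(s)+O(\eps))$. Thus $\varrho$ vanishes at some $s_\eps=s_0+O(\eps)$. At this value $L_s\phi=\eps f_s+O(\eps^2)$ in $H^{14}$, which proves \eqref{eq:profile}.

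Now insert \eqref{eq:profile} into \eqref{eq:balance}. Only the odd part of $L_s^{-1}f_s$ contributes. It is
\[
\phi_o=\Delta L_s^{-1}\varphi_s''''=\Delta g^4\,(3\tanh g\xi-g\xi)\sech g\xi ,
\]
and it satisfies $\ip{\varphi_s'}{\phi_o'}=2\Delta g^5$ and $\ip{\varphi_s''}{\phi_o''}=\frac{18}5\Delta g^7$. Hence $\Theta(s)+\eps\Delta sg^4(\frac12\alpha+\frac9{10}\beta g^2)=O(\eps^2)$ at $s=s_\eps$, which is \eqref{eq:speed}.
\end{proof}

\subsection{The role of the fourth--order terms}
The Melnikov function in \cite{R} contains $\delta c^2-d$ and does not contain $\beta$. The reason is that $U'''$ and $U''''$ are entered there as $v'$ and $v''$, with $v=U'$. The exact identity \eqref{eq:balance} shows that the roles are reversed. For example, it forces $c=0$ when $\gamma=0$, for all $\delta$ and $d$. The eigenvalue equation in \cite{R} also omits the convective part of $\partial_t$ in the perturbation. We therefore derive the spectral problem afresh and use no result of \cite{R}.

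\section{Linearization and far--field estimates}\label{sec:lin}

Write $c_\eps=c(s_\eps)$ and $\Phi_\eps=(U_\eps,-c_\eps U_\eps')$. In Sections~\ref{sec:lin}--\ref{sec:asy} we drop the subscript $\eps$ and put $V=\cos U-q$. As $\eps\to0$, $V\to\cos\varphi_{s_0}-1$ in $H^{16}$. In the frame $\xi=x-ct$ the linearization is
\[
\cA(v,w)=\big(cv'+w,\ cw'-M^{-1}(Kv+qv+Vv+\eps Bw)\big).
\]
Let $\cA_\infty$ be the same operator with $V=0$. It is a matrix multiplier. It generates a contraction semigroup on $X$ when $1+\kappa$ is replaced by $q+\kappa$ in the norm, and $\cA-\cA_\infty$ is compact.

Since $\sin$ is globally Lipschitz, \eqref{eq:pde} is globally well posed in $\Phi+X$. The flow is differentiable in the data and propagates additional Sobolev regularity. We derive all energy identities for regular data; the resulting estimates extend by density.

Eigenvectors of $\cA$ have $w=(\lambda-c\partial)v$, where
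\[
\cL_\lambda v:=M(\lambda-c\partial)^2v+\eps B(\lambda-c\partial)v+(K+q)v+Vv=0 .
\]
Let $\lambda=\rho+i\tau$ with $\rho\ge0$. By conjugation we may assume $\tau\ge0$. Put $j=j(k)=\tau-ck$. Then $\cL_\lambda=P+V$, where the symbol $P$ satisfies
\begin{equation}\label{eq:P}
\Re P=m(\rho^2-j^2)+\eps b\rho+\kappa+q,\qquad \Im P=j\varpi,\qquad \varpi=2\rho m+\eps b\ge2\rho+\eps\alpha .
\end{equation}
Fix $\theta>0$ with $36\delta\theta^2\le1-c_0^2$, and let $J=\theta\eps^{-1/2}$. If $|j|\le3J$, then $mj^2\le j^2+9\delta\theta^2k^2$. We also have $|j|\le|ck|$ when $j\le0$, and $\tau\le|k|+\frac12$ when $j\le\frac12$. Therefore
\begin{align}
\Re P&\ge C^{-1}(1+k^2+|\lambda|^2)&&\text{if }-3J\le j\le\tfrac12,\label{eq:E1}\\
\Re P&\ge q+C^{-1}k^2-C\tau^2&&\text{if }|j|\le3J.\label{eq:E2}
\end{align}
Cherenkov modes lie in the region $j<-3J$. The next lemma shows that the elliptic band \eqref{eq:E1} decouples them from the other modes.

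\begin{lemma}[Frequency barrier]\label{lem:barrier}
Let $\|v\|\le1$ and $\cL_\lambda v=f=f_1+\eps f_2$, with $\|f_1\|_{H^2}+\|f_2\|\le1$. Then
\begin{equation}\label{eq:barrier}
\int_{j<-2J}|j|\varpi|\hat v|^2\,dk\le C\eps^{3/2},\qquad\int_{j<-2J}|\hat v|^2\,dk\le C\eps .
\end{equation}
For $\lambda$ in a bounded set, the same bounds hold on $\{j>2J\}$, and $v$ is within $C\eps^{1/2}$ in $L^2$ of a fixed bounded subset of $H^2$.
\end{lemma}

\begin{proof}
Let $h$ be the indicator function of $\{j<-2J\}$, and let $I$ be the first integral. Pairing the equation with $hv$ and taking imaginary parts gives
\[
I\le|\ip f{hv}|+|\ip{V(1-h)v}{hv}| .
\]
On $\{j\le-J\}$ we have $|k|\ge J$, so $\|hf\|\le C\eps$. Since $P\hat v$ is bounded in $L^2$, \eqref{eq:E1} shows that $\hat v$ has norm $O(\eps)$ on $\Sigma=\{-3J\le j\le-J\}$.

Write the last pairing as a double integral with kernel $\hat V(k-k')$. Either $k$ and $k'$ both lie in $\Sigma$, or $|k-k'|\ge J$. The pairing is therefore at most $C\eps^2\|\hat V\|_{L^1}+C\int_{|k|\ge J}|\hat V|\le C\eps^2$. Also $|j|\varpi\ge2\alpha\theta\eps^{1/2}$ on the support of $h$, so $\|hv\|^2\le C\eps^{-1/2}I$. Thus $I\le C\eps^{3/4}I^{1/2}+C\eps^2$, which gives \eqref{eq:barrier}.

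For bounded $\lambda$, the same proof applies on $\{j>2J\}$ with \eqref{eq:E2} in place of \eqref{eq:E1}. Finally, \eqref{eq:E2} bounds the part of $v$ with $|j|\le2J$ in $H^2$.
\end{proof}

In particular, along any sequence as in the lemma with $\eps\to0$, $\lambda$ bounded and $v\rightharpoonup0$, we have $\|Vv\|\to0$.

\section{Spectral stability in the closed right half--plane}\label{sec:spec}

\begin{theorem}[Spectral stability]\label{thm:spec}
For small $\eps$, the half--plane $\Re\lambda>0$ lies in the resolvent set of $\cA$. The only eigenvalue with $\Re\lambda=0$ is $\lambda=0$, and the generalized kernel is spanned by $\Phi'$. Moreover, for each $\lambda_0>0$ and all sufficiently small $\eps$,
\begin{equation}\label{eq:res}
\|v\|\le\eps^{-2}\|\cL_\lambda v\|\qquad(v\in L^2,\ \Re\lambda\ge0,\ |\lambda|\ge\lambda_0).
\end{equation}
\end{theorem}

\begin{proof}
We argue by contradiction along sequences $\eps\to0$, passing to subsequences without relabelling.

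\emph{Step 1: proof of \eqref{eq:res}.} Suppose that $\|v\|=1$ and that $f=\cL_\lambda v$ has $\|f\|\le\eps^2$. If $\lambda$ stays bounded, it tends to a nonzero limit, and the weak limit of $v$ vanishes by Lemma~\ref{lem:zero}(2). Then $\|Vv\|\to0$. So, whether $\lambda$ is bounded or not, $\|P\hat v\|^2/(1+|\lambda|)\to0$. By \eqref{eq:E1},
\[
\int_{-2J\le j\le1/2}\langle k\rangle^3|\hat v|^2\,dk\to0 .
\]
Together with \eqref{eq:barrier}, this shows that the mass of $\hat v$ on $\{j>\frac12\}$ tends to $1$. On $\{-2J\le j\le0\}$ we have $|j|\varpi\le C(\rho+\eps)\langle k\rangle^3$. Since $V$ is real, \eqref{eq:P} and \eqref{eq:barrier} give
\[
\eps^2\ge\Im\ip fv=\int j\varpi|\hat v|^2\,dk\ge\big(\tfrac12-o(1)\big)(2\rho+\eps\alpha)-C\eps^{3/2}.
\]
This is false for small $\eps$.

\emph{Step 2: an estimate near the origin.} For small $\eps$ and $|\lambda|$, with $\Re\lambda\ge0$,
\begin{equation}\label{eq:near0}
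\|v\|\le C\|\cL_\lambda v\|_{H^2}\qquad\text{if }\ip v{U'}=0 .
\end{equation}
Otherwise there is a sequence with $\eps,\lambda\to0$, $\|v\|=1$ and $\|\cL_\lambda v\|_{H^2}\to0$. The weak limit of $v$ lies in the kernel of $L_{s_0}$ and is orthogonal to it, so it vanishes. Hence $\|P\hat v\|\to0$. By \eqref{eq:E2} and Lemma~\ref{lem:barrier}, $\|v\|\to0$, a contradiction. In particular, the $L^2$ kernel of $\cL_0$ is spanned by $U'$.

\emph{Step 3: small eigenvalues.} By \eqref{eq:near0}, an eigenfunction for small $\lambda\ne0$ can be normalized as $U'+\lambda v_1$ with $\ip{v_1}{U'}=0$. Then
\begin{equation}\label{eq:v1}
\cL_\lambda v_1=2cMU''-\eps BU'-\lambda MU' .
\end{equation}
A Jordan chain at the origin gives the same equation with $\lambda=0$.

Suppose that \eqref{eq:v1} has solutions $v_1\in L^2$, orthogonal to $U'$, along a sequence with $\eps,\lambda\to0$ and $\Re\lambda\ge0$. They are bounded by \eqref{eq:near0}. Their weak limit is $L_{s_0}^{-1}(2c_0\varphi'')=-\partial_c\varphi$, where $\varphi=\varphi_s$ and all quantities are evaluated at $s_0$. The formal transpose of $\cL_\lambda$ satisfies
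\[
\cL_\lambda^tU'=2\eps cBU''+\lambda(2cMU''+\eps BU')+\lambda^2MU' .
\]
Pairing \eqref{eq:v1} with $U'$ therefore gives
\[
\lambda\big[\partial_c(c\|\varphi'\|^2)+o(1)\big]+\eps\big[\partial_c(c\ip{B\varphi'}{\varphi'})+o(1)\big]=0 .
\]
The two derivatives equal $8/c_s$ and $8\Theta'(s_0)/c_s$. Thus $\lambda/\eps\to-\Theta'(s_0)<0$, contradicting $\Re\lambda\ge0$. (This limit agrees with the small stable eigenvalue found in \cite{DDvGV} for $\delta=d=0$.)

Steps 1--3 prove the statements about eigenvalues. For $\Re\lambda>0$, the operator $\lambda-\cA$ is an injective compact perturbation of the invertible operator $\lambda-\cA_\infty$. It is therefore invertible.
\end{proof}

\section{Asymptotic stability without a spectral gap}\label{sec:asy}

In this section $\eps$ is fixed and small, and constants may depend on it.

\begin{theorem}[Asymptotic stability]\label{thm:asy}
There are $\eta_\eps,C_\eps>0$ with the following property. If $\eta=\|\bu(0)-\Phi\|_X\le\eta_\eps$, then there is $y_\infty$ with $|y_\infty|\le C_\eps\eta$ such that
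\[
\sup_{t\ge0}\|\bu(t)-\Phi(\cdot-ct)\|_X\le C_\eps\eta,\qquad\lim_{t\to\infty}\|\bu(t)-\Phi(\cdot-ct-y_\infty)\|_X=0 .
\]
\end{theorem}

The proof replaces exponential decay by an $L^2$ bound in time. We first remove the kernel of $\cA$. By \eqref{eq:P}--\eqref{eq:E2},
\begin{equation}\label{eq:Plow}
|P|\ge C^{-1}\langle k\rangle\qquad(\Re\lambda\ge0,\ |\lambda|\le1).
\end{equation}
So $\cL_0P^{-1}=I+VP^{-1}$, with $P$ taken at $\lambda=0$, is Fredholm of index zero on $L^2$. Its cokernel is spanned by a real function $\psi$ with $\cL_0^t\psi=0$, and \eqref{eq:Plow} gives $\psi\in H^{16}$. Define
\[
\Psi(v,w)=\ip{Mw+\eps Bv-cMv'}\psi .
\]
Then $\Psi\circ\cA=0$. Since \eqref{eq:v1} has no solution for $\lambda=0$, we may normalize $\psi$ so that $\Psi(\Phi')=1$. Put $\tilde\cA z=\cA z-\Psi(z)(0,M^{-1}\psi)$. On a time interval $[0,t_*]$, write
\[
[z]=\sup_t\|z\|_X+\|z\|_{L^2_t(L^2\times L^2)}.
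\]

\begin{lemma}[Linear estimate]\label{lem:lin}
Solutions of $z_t=\tilde\cA z+(0,M^{-1}f)+\mathbf h$ satisfy, uniformly in $t_*$,
\begin{equation}\label{eq:lin}
[z]\le C\big(\|z(0)\|_X+\|f\|_{L^2_tL^2}+\|\mathbf h\|_{L^1_tX}\big).
\end{equation}
The same holds with $\cA_\infty$ in place of $\tilde\cA$.
\end{lemma}

\begin{proof}
\emph{Step 1: constant coefficients.} Without forcing, the flow of $\cA_\infty$ satisfies
\begin{align*}
\tfrac12\tfrac d{dt}\big(\ip{(K+q)v}v+\ip{Mw}w\big)&=-\eps\ip{Bw}w,\\
\tfrac d{dt}\ip vw&=\|w\|^2-\ip{M^{-1}(K+q)v}v-\eps\ip{M^{-1}Bw}v .
\end{align*}
We have $\eps b\le\kappa+q$ and $(\kappa+q)/m\ge\frac12$. So the first identity plus a small multiple of the second gives a functional equivalent to $\|z\|_X^2$ whose derivative is at most $-C^{-1}(\|v\|^2+\|w\|^2)$. The forcing adds at most $C\|f\|(\|v\|+\|w\|)+C\|\mathbf h\|_X\|z\|_X$. This proves \eqref{eq:lin} for $\cA_\infty$.

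\emph{Step 2: a resolvent bound.} Let $\Psi_\lambda(v)=\Psi(v,(\lambda-c\partial)v)$, so that $\ip{\cL_\lambda v}\psi=\lambda\Psi_\lambda(v)$. We claim that for $\Re\lambda\ge0$,
\begin{equation}\label{eq:res2}
\cL_\lambda v+\Psi_\lambda(v)\psi=f\quad\Longrightarrow\quad\|v\|+|\Psi_\lambda(v)|\le C\|f\| .
\end{equation}
Pairing with $\psi$ gives $(\lambda+\|\psi\|^2)\Psi_\lambda(v)=\ip f\psi$, which bounds $\Psi_\lambda(v)$. For $|\lambda|\ge1$, \eqref{eq:res} then bounds $v$.

If the claim failed for $|\lambda|\le1$, there would be a sequence with $\|v\|=1$, $\lambda\to\lambda_*$, $\cL_\lambda v\to0$ and $\Psi_\lambda(v)\to0$. Its weak limit vanishes by Theorem~\ref{thm:spec} and its proof, because $\Psi_0(U')=1$. By \eqref{eq:Plow} the sequence is bounded in $H^1$, so $Vv\to0$. Then \eqref{eq:Plow} gives $v\to0$, a contradiction.

\emph{Step 3: return to the time domain.} Subtract from $z$ the solution $z^0$ of the $\cA_\infty$ equation with the same data and forcing. The difference $z^1$ solves the $\tilde\cA$ equation with zero data and forcing $f^1=-Vv^0-\Psi(z^0)\psi$. Step 1 bounds $f^1$ in $L^2_tL^2$. Extend $f^1$ by zero beyond $t_*$.

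The operator $\tilde\cA-\cA_\infty$ is compact, so by \eqref{eq:res2} the resolvent of $\tilde\cA$ exists for $\Re\lambda>0$. The Laplace transforms of $v^1$ and $\Psi(z^1)$ thus extend analytically to this half--plane, where they obey \eqref{eq:res2}. By the Paley--Wiener theorem,
\[
\|v^1\|_{L^2_tL^2}+\|\Psi(z^1)\|_{L^2_t}\le C\|f^1\|_{L^2_tL^2}.
\]
Now apply Step 1 to $z^1$, with forcing $f^1-Vv^1-\Psi(z^1)\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
In the frame $\xi=x-ct$, write $\bu=\Phi_y+z$, where the subscript denotes translation by $y=y(t)$. By the implicit function theorem we can impose $\Psi_y(z):=\Psi(z(\cdot+y))=0$, with $|y(0)|+\|z(0)\|_X\le C\eta$. Let $\mathcal R=\sin(U_y+v)-\sin U_y-v\cos U_y$, so that $|\mathcal R|\le v^2$.

Differentiating the constraint gives $\dot y\,(1+\Psi_y(z'))=\ip{\mathcal R}{\psi_y}$. Hence $|\dot y|\le C\|v\|^2$ while $z$ is small. The function $z$ solves the equation of Lemma~\ref{lem:lin} with
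\[
f=(V-V_y)v-\mathcal R+(\Psi-\Psi_y)(z)\,\psi,\qquad \mathbf h=\dot y\,\Phi_y' .
\]
Here $\|f\|\le C(|y|+\|z\|_X)(\|v\|+\|w\|)$. So $\Xi=[z]+\sup|y|$ satisfies $\Xi\le C(\eta+\Xi^2)$. By continuity, $\Xi\le C\eta$ for all $t_*$. In particular $\dot y\in L^1$, and $y$ has a limit $y_\infty$.

Finally, $z$ solves the $\cA_\infty$ equation with forcing terms in $L^2_tL^2$ and $L^1_tX$ on $[0,\infty)$. By Lemma~\ref{lem:lin}, $\sup_{t\ge t_1}\|z(t)-e^{(t-t_1)\cA_\infty}z(t_1)\|_X\to0$ as $t_1\to\infty$. Every Fourier mode of $e^{t\cA_\infty}$ decays, so $e^{t\cA_\infty}\to0$ strongly by dominated convergence. Hence $\|z(t)\|_X\to0$.
\end{proof}

\section{Collective--coordinate dynamics and uniform attraction}\label{sec:unif}

\begin{theorem}[Uniform attraction]\label{thm:unif}
Assume that $\beta>0$ or $\delta=0$. Let $S>|s_0|$ and $0<\omega<\alpha/2$. There are $\eps_0,\eta_0,C>0$ such that the following holds for all $0<\eps<\eps_0$. Suppose that
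\[
|s_{\rm in}|\le S,\qquad \eta:=\|\bu(0)-(a,0)-\Phi^0_{s_{\rm in}}\|_X\le\eta_0 ,
\]
and let $\bar s$ solve $\dot{\bar s}=-\eps\Theta(\bar s)$ with $\bar s(0)=s_{\rm in}$. Then there is a $C^1$ function $y$ such that, for all $t\ge0$,
\begin{align}
\|\bu(t)-(a,0)-\Phi^0_{\bar s(t)}(\cdot-y(t))\|_X+|\dot y-c(\bar s(t))|&\le C(\eps+\eta e^{-\omega\eps t}),\label{eq:MS}\\
\|\bu(t)-\Phi_\eps(\cdot-y(t))\|_X+|\dot y-c_\eps|&\le Ce^{-\omega\eps t}\|\bu(0)-\Phi_\eps\|_X .\label{eq:exp}
\end{align}
In particular, $y(t)-c_\eps t$ converges exponentially.
\end{theorem}

Throughout the proof $|s|\le S+1$. We write $\sigma=s-s_\eps$ and $\|z\|=\|z\|_X$ for pairs $z=(v,w)$.

\subsection{A corrected family of kinks}
Let $\mu(s)=-\eps(\Theta(s)-\Theta(s_\eps))$ and $Z_s=2c\,\partial_s\varphi_s'+c_s\varphi_s'$. Since $\ip{Z_s}{\varphi_s'}=\partial_s(8s)=8$, the function $f_s-\Theta(s)Z_s$ is orthogonal to $\varphi_s'$. Define
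\[
U_s=a+\varphi_s+\eps L_s^{-1}(f_s-\Theta(s)Z_s)+\eps^2\phi_2,\qquad W_s=-cU_s'+\mu\,\partial_sU_s,\qquad\Phi_s=(U_s,W_s).
\]
Here $\phi_2$ is independent of $s$ and is chosen so that $\Phi_{s_\eps}=\Phi_\eps$. It is bounded in $H^{16}$, by \eqref{eq:profile} and $\Theta(s_\eps)=O(\eps)$. The residual
\[
R=cMW_s'-\mu M\partial_sW_s-\eps BW_s-KU_s-\sin U_s+\eps\gamma
\]
equals $-\mathcal W_s(U_s)+\mu Z_s+O(\eps^2)$. Its terms of order $\eps$ cancel by construction, so $R$ and $\partial_sR$ are $O(\eps^2)$ in $H^{10}$. Also $R=0$ at $s=s_\eps$. Hence
\begin{equation}\label{eq:R}
\|R\|_{H^{10}}\le C\eps^2|\sigma| .
\end{equation}

\subsection{Truncated momentum and modulation equations}
If $\beta=\delta=0$, let $N=\infty$. If $\beta>0$, let $N=\theta_1\eps^{-1/2}$. We fix $\theta_1>0$ so that $\beta\theta_1^2\le\frac12$ and so that $\delta\theta_1^2$ is small compared with $1-c^2$ and with the coercivity constant in Lemma~\ref{lem:zero}(1). Define
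\[
\chi=\mathbf 1_{|k|\le N},\qquad r(k)=\frac bm\big(\min(|k|,N)\big),\qquad D=\eps\int r\,\big[(1+\kappa)|\hat v|^2+m|\hat w|^2\big]\,dk .
\]
For small $\eps$ the function $b/m$ is nondecreasing in $|k|$. So $\alpha\le r\le b/m$ and $\eps r\le1$. If $\beta>0$, then $r$ is comparable to $\min(\langle k\rangle^2,\eps^{-1})$. Consequently
\begin{equation}\label{eq:D}
\alpha\eps\|z\|^2\le D\le\|z\|^2,\qquad \|(1-\chi)z\|^2+\eps\|rv\|^2+\eps|\ip{Bw}{\chi v'}|\le CD ,
\end{equation}
and $\eps\|\chi v\|_{H^2}^2\le CD$ if $\beta>0$.

The truncated momentum $Q(\bu)=-\ip{\chi Mu_t}{u_x}$ is Lipschitz on bounded subsets of $\Phi_\eps+X$, uniformly in $\eps$. It satisfies $\partial_sQ(\Phi_s)=8+O(\eps)$. We write
\begin{equation}\label{eq:decomp}
\bu(x,t)=\Phi_{s}(\xi)+z(\xi,t),\quad\xi=x-y(t),\qquad Q(\bu)=Q(\Phi_s),\qquad\Omega(z,\partial_s\Phi^0_s)=0 .
\end{equation}
The first constraint determines $s(t)$. The second determines $y(t)$, by \eqref{eq:alg} and the implicit function theorem. This works in an $\eps$--independent neighborhood of the translates of the family, and $\|z\|$ is bounded by $C$ times the distance from $\bu$ to that set. Expanding the first constraint gives
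\begin{equation}\label{eq:constr}
\Omega(z,(\Phi_s^0)')=\ip{\chi Mw}{v'}+O(\eps\|z\|).
\end{equation}

Put $p=\dot y-c$, $n=\dot s-\mu$ and $G(U,v)=\cos U-\cos(U+v)-v\sin U$, evaluated at $U=U_s$. Then $G_v=\sin(U_s+v)-\sin U_s$ and $G_U=G_v-v\cos U_s$. The equation for $z$ is
\begin{equation}\label{eq:z}
z_t=\dot yz'+\big(w,-M^{-1}(Kv+G_v+\eps Bw)\big)+p\,\Phi_s'-n\,\partial_s\Phi_s+(0,M^{-1}R).
\end{equation}

\begin{lemma}[Modulation estimates]\label{lem:mod}
For small $\eps$ and $\|z\|$,
\begin{gather}
|\ip{G_v}{(1-\chi)v'}|\le C(\eps^{1/2}+\|z\|)D,\label{eq:hi}\\
|n|\le C(\eps\|z\|+D+\eps^2|\sigma|),\label{eq:n}\\
|p|+\|z_t-\cA^0_sz\|_{H^{-4}\times H^{-4}}\le C(\eps\|z\|+\|z\|^2+\eps^2|\sigma|).\label{eq:p}
\end{gather}
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{eq:Gv}
G_v=v+V_sv+\mathcal R,\qquad V_s=-2\sech^2g\xi,\qquad\|\mathcal R\|_{H^1}\le C(\eps+\|z\|)\|z\| .
\end{equation}
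In \eqref{eq:hi} we may assume $\beta>0$. The term $v$ contributes zero. By \eqref{eq:D}, $\|(1-\chi)v'\|\le CD^{1/2}$, and
\begin{align*}
\|(1-\chi)(V_sv)\|&\le CN^{-2}\|\chi v\|_{H^2}+C\|(1-\chi)v\|\le C(\eps D)^{1/2},\\
\|(1-\chi)\mathcal R\|&\le N^{-1}\|\mathcal R\|_{H^1}\le C(\eps+\|z\|)D^{1/2}.
\end{align*}
This proves \eqref{eq:hi}.

Along solutions of \eqref{eq:pde},
\[
\tfrac d{dt}Q(\bu)=\mathcal Q(\bu):=-2\pi\eps\gamma-\ip{\sin u-\eps\gamma}{(1-\chi)u_x}+\eps\ip{Bu_t}{\chi u_x}.
\]
The vector field of \eqref{eq:pde} at $\Phi_s$ is $-c\Phi_s'+\mu\partial_s\Phi_s+(0,M^{-1}R)$. Hence $\mathcal Q(\Phi_s)=\mu\,\partial_sQ(\Phi_s)-\ip R{\chi U_s'}$, and
\[
n\,\partial_sQ(\Phi_s)=\mathcal Q(\Phi_s+z)-\mathcal Q(\Phi_s)-\ip R{\chi U_s'}.
\]
The difference of the $\mathcal Q$'s contains $-\ip{G_v}{(1-\chi)v'}+\eps\ip{Bw}{\chi v'}$, which is $O(D)$. Its other terms are $O(\eps\|z\|)$, because $\|(1-\chi)f\|\le C\eps\|f\|_{H^2}$. With \eqref{eq:R}, this proves \eqref{eq:n}.

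By \eqref{eq:z} and \eqref{eq:n},
\[
z_t=\cA_s^0z+p(\Phi_s'+z')+O(\eps\|z\|+\|z\|^2+\eps^2|\sigma|)\qquad\text{in }H^{-4}\times H^{-4}.
\]
Differentiate the second constraint in \eqref{eq:decomp}. The coefficient of $p$ is $-8+O(\eps+\|z\|)$. The term $\Omega(\cA^0_sz,\partial_s\Phi_s^0)=c_s\Omega(z,(\Phi^0_s)')$ is controlled by \eqref{eq:constr}, and the term containing $\dot s$ is $O((\eps+|n|)\|z\|)$. This gives \eqref{eq:p}.
\end{proof}

\subsection{The Lyapunov functional}
Define
\[
F=\tfrac12\ip{Mw}w+\tfrac12\ip{Kv}v+\int G\,d\xi+c\ip{\chi Mw}{v'}+\tfrac\eps2\ip{rMw}v .
\]

\begin{lemma}[Energy inequality]\label{lem:F}
For small $\eps$ and $\|z\|$, the functional $F$ is comparable to $\|z\|^2$. For each $0<\nu<\frac14$ there are $\Lambda,C_1>0$ such that $\cE=F+\Lambda\eps^2\sigma^2$ satisfies, for small $\eps$ and $\cE$,
\begin{equation}\label{eq:E}
\dot\cE+C_1^{-1}D\le-(1-2\nu)\alpha\eps\,\cE+C_1\eps|\sigma|\,\cE+C_1\eps\|v\|_{\rm loc}^2 .
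\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: coercivity.} The last term of $F$ is $O(\eps^{1/2}\|z\|^2)$. Put $\tilde w=w+c\chi v'$ and complete the square. Up to an error $O((\eps^{1/2}+\|z\|)\|z\|^2)$,
\[
F\ge H_s(v,\tilde w-cv')+\tfrac12\eps\delta\|\tilde w'\|^2+\tfrac12\eps d\|v''\|^2-\tfrac12\delta\theta_1^2\|v'\|^2 .
\]
By \eqref{eq:decomp}, $\Omega((v,\tilde w-cv'),\partial_s\Phi_s^0)=c\ip{(1-\chi)v'}{\partial_s\varphi_s}=O(\eps\|z\|)$. Lemma~\ref{lem:zero}(1) and the choice of $\theta_1$ give $F\ge C^{-1}\|z\|^2$. The upper bound is clear.

\emph{Step 2: the derivative of $F$.} We insert the terms of \eqref{eq:z} in turn, using $\int G_vv'=-\int G_UU_s'$. The transport term contributes $-\dot y\int G_UU_s'$. The second term contributes
\[
-D_\infty+c\int G_UU_s'+c\ip{G_v}{(1-\chi)v'}-\tfrac\eps2\ip{G_v-v}{rv},
\]
where
\[
D_\infty=\eps\ip{Bw}{w+c\chi v'}-\tfrac\eps2\ip{rMw}w+\tfrac\eps2\ip{(K+1)v+\eps Bw}{rv}.
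\]
For $\tilde z=(\tilde z_1,\tilde z_2)$ bounded in $H^4\times H^4$, we have $dF[\tilde z]=\int G_U\tilde z_1+dH_s(z)[\tilde z]+O(\eps\|z\|)$. By \eqref{eq:alg} and \eqref{eq:constr},
\[
dF[\Phi_s']=\int G_UU_s'+O(\eps\|z\|),\qquad dF[\partial_s\Phi_s]=\partial_sF+O(\eps\|z\|).
\]
Here $\partial_sF=\int G_U\partial_sU_s+c_s\ip{\chi Mw}{v'}=O(\|z\|^2)$ is the derivative of $F$ at fixed $z$.

The three multiples of $\int G_UU_s'$ cancel, since $\dot y=c+p$. The term $-n\,\partial_sF$ combines with $\dot s\,\partial_sF$ to give $\mu\,\partial_sF=O(\eps|\sigma|F)$. These cancellations remove all nonlinear terms that are not controlled by the dissipation.

By \eqref{eq:D} and \eqref{eq:Gv},
\[
\eps|\ip{G_v-v}{rv}|\le C(\eps D)^{1/2}\|v\|_{\rm loc}+C(\eps+\|z\|)D .
\]
The remaining errors are $O(\eps(|p|+|n|)\|z\|)$ and $O(\|R\|\,\|z\|)$. Using Lemma~\ref{lem:mod} and \eqref{eq:R}, we obtain
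\begin{equation}\label{eq:Fdot}
\dot F\le-D_\infty+C(\eps^{1/2}+\|z\|)D+C(\eps D)^{1/2}\|v\|_{\rm loc}+C\eps|\sigma|F+C\eps^2|\sigma|F^{1/2}.
\end{equation}

\emph{Step 3: the dissipation.} Let $F_\infty=\int\mathsf e(k)\,dk$ be the quadratic form obtained from $F$ by replacing $G$ with $v^2/2$. By the choice of $\theta_1$, its Fourier density $\mathsf e$ is comparable to $(1+\kappa)|\hat v|^2+m|\hat w|^2$.

For $|k|\le N$ we have $b=rm$, and the density of $D_\infty$ is exactly $\eps r\mathsf e$. For $|k|>N$ we use $rm\le b$, $\eps r\le1$ and $\eps b\le1+\kappa$. The density is then at least
\[
\tfrac\eps2b|\hat w|^2+\tfrac\eps2r(1+\kappa)|\hat v|^2-\tfrac{\eps^2}2br|\hat w||\hat v|\ge\tfrac\eps4r\big[(1+\kappa)|\hat v|^2+m|\hat w|^2\big],
\]
and $r\ge C^{-1}\eps^{-1}$ in this range. Thus $D_\infty\ge C^{-1}D$ and $D_\infty\ge\alpha\eps F_\infty$. Since $V_s\le0$, we also have $F\le F_\infty+C(\eps+\|z\|)\|z\|^2$.

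Split $D_\infty=(1-\nu)D_\infty+\nu D_\infty$ in \eqref{eq:Fdot} and apply Young's inequality. With constants depending on $\nu$,
\[
\dot F+C^{-1}D\le-(1-2\nu)\alpha\eps F+C\eps|\sigma|F+C\eps\|v\|_{\rm loc}^2+C\eps^3\sigma^2 .
\]
Finally, $\sigma\mu\le-\alpha\eps\sigma^2$ and \eqref{eq:n} give $\frac d{dt}(\eps^2\sigma^2)\le-\frac32\alpha\eps^3\sigma^2+C\eps^2D$. Taking $\Lambda$ large and then $\eps$ small yields \eqref{eq:E}.
\end{proof}

The last term of \eqref{eq:E} has the same order as the damping. It is, however, small on average in time.

\begin{lemma}[Averaged local decay]\label{lem:avg}
For each $\nu'>0$ there are $T,\eta_1,\eps_1>0$ with the following property. Suppose that $\eps\le\eps_1$ and that \eqref{eq:decomp} holds on an interval $I$ of length $T$, with $|s|\le S+1$ and $\cE\le\eta_1^2$. Then
\[
\int_I\|v\|_{\rm loc}^2\,dt\le\nu'T\sup_I\cE .
\]
\end{lemma}

\begin{proof}
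Otherwise there are counterexamples with $T=l$ and $\eta_1=\eps_1=l^{-2}$, for $l\to\infty$. By \eqref{eq:n}, $s$ varies by $O(1/l)$ on $I$. Along a subsequence it converges uniformly to a constant $s_*$. The normalized functions $z/(\sup_I\cE)^{1/2}$ are bounded in $H^1\times L^2$ by a constant $C_0$.

By Lemma~\ref{lem:zero}(3), choose $T_0$ so that the average of $\|v\|_{\rm loc}^2$ over $[0,T_0]$ is at most $\nu'/4$ for all solutions of $z_t=\cA^0_{s_*}z$ with data in $\mathcal Z_{s_*}$ of norm at most $C_0$. For large $l$, the interval $I$ is covered by at most $2l/T_0$ subintervals of length $T_0$. On one of them the normalized average is at least $\nu'/2$. Translate it to $[0,T_0]$.

By \eqref{eq:p} and the Arzel\`a--Ascoli theorem, a subsequence of the normalized functions converges weakly in $H^1\times L^2$, for each $t$, to a solution of $z_t=\cA_{s_*}^0z$. By \eqref{eq:decomp} and \eqref{eq:constr}, this solution lies in $\mathcal Z_{s_*}$. The norms $\|v\|_{\rm loc}$ converge by compactness. So the limit has average at least $\nu'/2$, a contradiction.
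\end{proof}

\subsection{Convergence and the optimal rate}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Choose $\nu$ with $(1-4\nu)\alpha=2\omega$, and apply Lemma~\ref{lem:avg} with $\nu'=\nu\alpha/(4C_1)$. We may decrease $\eta_1$ afterwards. Initially $\cE(0)^{1/2}+|s(0)-s_{\rm in}|\le C(\eta+\eps)$. We work on the maximal interval on which \eqref{eq:decomp} holds with $|s|\le S+1$ and $\cE\le\eta_1^2$.

\emph{Step 1: the momentum.} Let $\tilde s$ solve $\dot{\tilde s}=\mu(\tilde s)$ with $\tilde s(0)=s(0)$. It moves monotonically toward $s_\eps$, and $|\tilde s-s_\eps|\le|\sigma(0)|e^{-\alpha\eps t}$. By \eqref{eq:n} and \eqref{eq:E}, $|n|\le C\eps\cE^{1/2}-C_2\dot\cE$ for a constant $C_2>0$. Since $\partial_s\mu\le-\alpha\eps$, Gronwall's lemma applied to $|s-\tilde s|+C_2\cE$ gives
\begin{equation}\label{eq:s}
|s-\tilde s|(t)\le C\cE(0)e^{-\alpha\eps t}+C\eps\int_0^te^{-\alpha\eps(t-t')}\cE(t')^{1/2}\,dt'\le C\eta_1 .
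\end{equation}
For small $\eta_1$, it follows that $|s|\le S+\frac12$ and $C_1\eps\int_0^t|\sigma|\le C+\nu\alpha\eps t$.

\emph{Step 2: the remainder.} Put
\[
\cE_*=\cE\exp\Big((1-2\nu)\alpha\eps t-C_1\eps\int_0^t|\sigma|\Big).
\]
Take $\eps T$ small. On any interval $[t_0,t_0+T]$, the exponential factor then varies by at most a factor $2$, and \eqref{eq:E} gives $\cE\le2\cE(t_0)$. By \eqref{eq:E} and Lemma~\ref{lem:avg},
\[
\cE_*(t_0+T)\le(1+4C_1\nu'\eps T)\,\cE_*(t_0)\le e^{\nu\alpha\eps T}\cE_*(t_0).
\]
Iterating and using Step 1, we find $\cE(t)\le C\cE(0)e^{-2\omega\eps t}$. For small $\eta_0$ and $\eps_0$ this improves the bound $\cE\le\eta_1^2$, so the maximal interval is $[0,\infty)$. With \eqref{eq:s} and \eqref{eq:p},
\begin{equation}\label{eq:final}
\|z\|+|p|+|s-\tilde s|\le C\cE(0)^{1/2}e^{-\omega\eps t}.
\end{equation}

\emph{Step 3: conclusion.} Since $|\mu+\eps\Theta|\le C\eps^2$, we have $|\tilde s-\bar s|\le C(\eps+\eta e^{-\alpha\eps t})$. Also $\|\Phi_s-(a,0)-\Phi^0_s\|_X\le C\eps$. So \eqref{eq:final} implies \eqref{eq:MS}. The Lipschitz bound on $Q$ gives $|\sigma(0)|+\cE(0)^{1/2}\le C\|\bu(0)-\Phi_\eps\|_X$. So \eqref{eq:final} and the decay of $\tilde s-s_\eps$ imply \eqref{eq:exp}.
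\end{proof}

\begin{proposition}[Optimality]\label{prop:sharp}
Fix a small $\eps$. Suppose that for some $C$ and $\omega$, all data near $\Phi_\eps$ and all $t\ge0$,
\[
\inf_y\|\bu(t)-\Phi_\eps(\cdot-y)\|_X\le Ce^{-\omega\eps t}\|\bu(0)-\Phi_\eps\|_X .
\]
Then $\omega\le\alpha/2$. If $\beta=0<\delta$, then $\omega\le0$.
\end{proposition}

\begin{proof}
Differentiating the flow at $\Phi_\eps$ gives $\operatorname{dist}(e^{t\cA}z,\R\Phi_\eps')\le Ce^{-\omega\eps t}\|z\|$. Fix $t$ and translate $z$ to infinity. Then $(e^{t\cA}-e^{t\cA_\infty})z\to0$ by Duhamel's formula, and $e^{t\cA_\infty}z\rightharpoonup0$. Hence $\|e^{t\cA_\infty}\|\le Ce^{-\omega\eps t}$.

The eigenvalues of the symbol of $\cA_\infty$ have real part $-\eps b/(2m)$ whenever $\eps^2b^2<4m(\kappa+q)$. At $k=0$ this gives $\omega\le\alpha/2$. If $\beta=0<\delta$, the condition holds for all $k$, and $b/m\to0$ as $k\to\infty$.
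\end{proof}

\section{Conclusions}
For small $\eps$, the travelling kink of \eqref{eq:pde} is spectrally and nonlinearly stable for every choice of the higher--order coefficients. Its speed is set at leading order by the bias and the two loss terms. The inertial term decides the nature of the convergence when there are no surface losses: it weakens the damping of short waves and destroys exponential decay. Any $\beta>0$ restores exponential decay and gives a basin of attraction independent of $\eps$, even in the Cherenkov regime.

Two questions remain open. When $\beta=0<\delta$, the radius $\eta_\eps$ in Theorem~\ref{thm:asy} depends on $\eps$, and we do not know whether it can be chosen uniformly. We also make no claim when $\eps$ is not small.

\end{document}
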